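\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cork}{\operatorname{cork}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bj}{\mathbf j}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ca}[1]{{\cap}_{#1}}
\newcommand{\cu}[1]{{\cup}_{#1}}
\newcommand{\sh}{\mathrm s}
\newcommand{\un}{\mathrm u}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{The polymatroid Tutte polynomial via triple crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

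\begin{document}
\maketitle

\begin{abstract}
We obtain Cameron and Fink's Tutte polynomial of a plane hypergraph as the value at $q=0$ of a quantum $\mathfrak{sl}_N$ invariant. This invariant belongs to a three-coloured triangulation of the sphere and has one parameter for each colour. It treats the colours symmetrically and specialises to the Tutte polynomials of all six hypergraphs of the triangulation. The proof shows that HOMFLY skein theory has a degeneration which computes ranks of generic linear systems. The same degeneration determines the triple-crossing number of every alternating or positive knot: it is twice the genus plus the degree of K\'alm\'an's interior polynomial of the Seifert graph.
\end{abstract}

\section{Introduction}

The Tutte polynomial of a plane graph has two special features. Planar duality exchanges its variables, and, as Jaeger showed \cite{Jaeger}, it can be read from the HOMFLY polynomial of a link built from the graph. This paper is about what becomes of these features for hypergraphs.

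K\'alm\'an \cite{Kalman} studied a hypergraph through a polymatroid whose bases generalise spanning trees, and defined two univariate invariants, the \emph{interior} and \emph{exterior} polynomials. Cameron and Fink \cite{CF} united them in a bivariate polynomial $Q'_M$, defined for any polymatroid $M$ by counting lattice points in Minkowski sums. For matroids it is equivalent to the Tutte polynomial. Bernardi, K\'alm\'an and Postnikov \cite{BKP} gave it an activity expansion, under the name of the polymatroid Tutte polynomial.

For plane hypergraphs, duality gives way to a threefold symmetry. A \emph{trinity}, that is, a properly three-coloured triangulation of the sphere, carries six hypergraphs. By a theorem of K\'alm\'an and Postnikov \cite{KP}, only three different interior and exterior polynomials occur among them. The paper \cite{CF} closes by asking for a good trivariate polynomial of the trinity whose variables are permuted along with the colours, which specialises to these three polynomials, and which ideally also specialises to $Q'$. The letter of this request can be met by gluing the known polynomials together by inclusion--exclusion. The real problem is to find one object, defined without reference to them, from which they all arise.

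Our main result, Theorem~\ref{thm:main}, identifies such an object. Given integers $a,b,c$, one for each colour, we count the ways of covering the edges of the trinity $a$, $b$ and $c$ times by a sequence of matchings, weighting each sequence by a power of $q$. After normalisation this count, $Z(a,b,c)$, is the Murakami--Ohtsuki--Yamada evaluation \cite{MOY} of a web for $\mathfrak{sl}_{a+b+c}$. Its symmetry is evident from the definition. We prove that when one argument is set to $1$, it becomes a rational function whose value at $q=0$ is $Q'$, up to an explicit factor and change of variables. Setting two arguments to $1$ gives the interior polynomials in a similar way (Proposition~\ref{prop:interior}).

This answer differs in form from the one envisaged in \cite{CF}, since $Z$ is not a polynomial in $a,b,c$. We also give a natural trivariate polynomial with the required symmetry and univariate evaluations (Proposition~\ref{prop:poly}), but we do not know how to recover $Q'$ from that one.

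The main theorem rests on a fact about the HOMFLY polynomial $P(v,z)$. When $z\to\infty$ with $vz$ fixed, a suitably corrected crossing of three strands behaves like one generic linear equation on the three shaded regions that meet there. The value of a diagram made of such crossings records only the rank of the resulting system (Theorem~\ref{thm:rank}).

That fact has a consequence in knot theory. The \emph{triple-crossing number} $c_3(K)$, introduced by Adams \cite{Adams}, is the least number of crossings in a diagram of $K$ where three strands pass through every crossing. It is bounded below in terms of the span of the Jones polynomial \cite{Adams}, the braid index \cite{Nishida} and the genus \cite{Jab}. These bounds settle particular families, such as twist knots and torus knots, but to our knowledge no formula covered the alternating knots. Theorem~\ref{thm:c3} gives one: for every alternating or positive knot,
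\[c_3(K)=2g(K)+\deg I_G,\]
where $I_G$ is the interior polynomial of the Seifert graph of an alternating or positive diagram. This is the counterpart for triple crossings of the Kauffman--Murasugi--Thistlethwaite theorem on the ordinary crossing number.

The closest earlier result is that of K\'alm\'an and Murakami \cite{KM}, completed in \cite{KP}, which finds the interior polynomial in the terms of $P(v,z)$ of highest $z$-degree. That is the limit $z\to\infty$ with $v$ fixed, and it sees one variable of $Q'$. Our limit concerns a different side of the Newton polygon of $P$, which we also describe (Theorem~\ref{thm:flow}). We rely on Thurston's reduction theorem for triple diagrams \cite{Thurston}. That HOMFLY skein theory satisfies relations of Thurston's type is known from the work of Jones, Liu and Ren \cite{JLR}. What we add is an integral form of these relations and the identification of its reduction.

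After fixing notation in Section~\ref{sec:prelim}, we define $Z$ and state the main theorem in Section~\ref{sec:invariant}. Section~\ref{sec:triple} establishes the degeneration, and Section~\ref{sec:hyper} uses it to prove the main theorem. The applications to links occupy Section~\ref{sec:links}. Section~\ref{sec:kalman} returns to K\'alm\'an's polynomials.

\section{Preliminaries}\label{sec:prelim}

Let $M=(E,r)$ be an integer polymatroid with base polytope $P(M)$. Its \emph{bases} are the lattice points of $P(M)$. Let $\Delta\subseteq\mathbb R^E$ be the standard simplex and $\nabla=-\Delta$.

\begin{dfn}[\cite{CF}]
Write the number of lattice points of $P(M)+u\Delta+t\nabla$ as $Q_M(t,u)=\sum c_{ij}\binom ti\binom uj$. Then
\[Q'_M(x,y)=\sum c_{ij}(x-1)^i(y-1)^j.\]
\end{dfn}

For $\bj\in\mathbb Z^E$ let $|\bj|$ be the sum of its coordinates, and put
\[\rho(\bj)=\max_{\mathbf b\text{ a base}}\ \sum_{e}\min(b_e,j_e),\quad
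\cork(\bj)=r(E)-\rho(\bj),\quad \nul(\bj)=|\bj|-\rho(\bj).\]
We use $Q'_M$ in the following form, which is essentially in \cite{BKP}.

\begin{lemma}\label{lem:sum}
If $x=1/(1-\gamma^2)$ and $y=1/(1-\alpha^2)$, then
\[\sum_{\bj\in\mathbb Z^E}\alpha^{2\nul(\bj)}\gamma^{2\cork(\bj)}=(x+y-1)\,Q'_M(x,y).\]
\end{lemma}

\begin{proof}
By \cite[Corollary 46.2c]{Schrijver}, $\bj$ lies in $P(M)+u\Delta+t\nabla$ exactly when it arises from a base by $u$ unit increments and $t$ unit decrements. This means that $(t,u)=(\cork(\bj)+l,\nul(\bj)+l)$ for some $l\ge0$. So the left side equals
\[(1-\alpha^2\gamma^2)\sum_{t,u\ge0}Q_M(t,u)\gamma^{2t}\alpha^{2u}=(1-\alpha^2\gamma^2)\,xy\,Q'_M(x,y),\]
and $(1-\alpha^2\gamma^2)xy=x+y-1$.
\end{proof}

We present a hypergraph as a connected bipartite graph $G$, possibly with multiple edges, whose colour classes are the hyperedges $E$ and the vertices $V$. Throughout, $G$ has $n$ edges and $s$ vertices, $\beta=n-s+1$, and $k_e$ is the degree of $e\in E$. Let $A_e\subseteq\mathbb C^V$ consist of the vectors with sum zero supported on the neighbours of $e$. The polymatroid of the hypergraph has rank function $r(S)=\dim\sum_{e\in S}A_e$, and its bases are the hypertrees of \cite{Kalman}. We have $r(E)=|V|-1$, and every base satisfies $0\le b_e\le k_e-1$. By Rado's theorem, for $\bj\ge0$ the number $\rho(\bj)$ is the rank of a family consisting of $j_e$ generic vectors from each $A_e$.

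The \emph{interior polynomial} is $I_G(\xi)=\xi^{|E|-1}Q'_M(1/\xi,1)$. It has constant term $1$ and is multiplicative over the blocks of $G$ \cite{Kalman}. It is unchanged when $E$ and $V$ are exchanged \cite{KP}.

We turn to links. Let $[i]=(q^{-i}-q^i)/(q^{-1}-q)$, and write the corresponding binomial and multinomial coefficients with square brackets. We work over $\mathbb K=\mathbb Q(q,\alpha,\gamma)$ and put
\[\delta=\alpha\gamma,\qquad v=q/\delta,\qquad z=q^{-1}-q.\]
We think of $\alpha$, $\gamma$ and $v$ as $q^{-a}$, $q^{-c}$ and $q^N$, where $N=a+c+1$. This gives symbols such as $[a+1]$ and $[N-2]$ a meaning in $\mathbb K$. Let $\cO\subset\mathbb K$ be the ring of functions with no pole along $q=0$, so that $\cO/q\cO=\mathbb Q(\alpha,\gamma)$. Modulo $q\cO$,
\begin{equation}\label{eq:limits}
[N]\equiv\delta,\qquad [a+1]\equiv\alpha,\qquad [c+1]\equiv\gamma,\qquad [N-1]\equiv[a]\equiv[c]\equiv0.
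\end{equation}

The \emph{skein} is the $\mathbb K$-span of oriented tangle diagrams up to regular isotopy, subject to $D_+-D_-=zD_0$, with a positive curl worth $v^{-1}$ and a free loop worth $[N]$. A diagram $D$ of a link $L$, with writhe $w$, has the value
\begin{equation}\label{eq:homfly}
\langle D\rangle=[N]\,v^{-w}P_L(v,z),
\end{equation}
where $P_L$ is the HOMFLY polynomial. The mirror image of $L$ has polynomial $P_L(-v^{-1},z)$. If $G$ is plane, let $L_G$ be the positive special alternating link with Seifert graph $G$. By \cite{KM,KP},
\begin{equation}\label{eq:top}
\text{the coefficient of $z^\beta$ in $P_{L_G}(v,z)$ is }v^\beta I_G(v^2).
\end{equation}

Let $\cS_k$ be the skein of a disc with $2k$ legs, alternately outgoing and incoming. We draw all legs at the top, numbered from the left, with the odd legs outgoing. The operator $\ca i$ joins legs $i$ and $i+1$ by a cap, and $\cu i$ inserts an arc whose ends become legs $i$ and $i+1$. The space $\cS_k$ has dimension $k!$ \cite{MT}.

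A \emph{web} is a plane trivalent directed graph whose edges are labelled by a nonnegative integer flow. For an integer $N$, webs and tangles define maps of $U_q(\mathfrak{gl}_N)$-modules, the label $i$ standing for the exterior power $\Lambda^i$ of the vector representation $U$. We use these standard facts \cite{MOY,CKM}.
\begin{itemize}
\item The skein relations hold with $v=q^N$. For $N\ge k$ this specialisation identifies $\cS_k$ with the invariants of $(U\otimes U^*)^{\otimes k}$.
\item A positive crossing acts on $\Lambda^2$ by $-q$. The \emph{thick edge}, in which two strands merge into an edge labelled $2$ and split again, equals $qD_0-D_-$.
\item A digon on an edge labelled $i$ may be removed at the cost of a scalar. The scalar is $\qb ij$ if the sides are parallel with labels $j$ and $i-j$, and $\qb{N-i}j$ if they are antiparallel with labels $j$ and $i+j$.
\end{itemize}

\section{The invariant}\label{sec:invariant}

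\subsection{Construction}

Let $\cT$ be a trinity, with multiple edges allowed, and let $R$, $E$ and $V$ be its red, emerald and violet vertices. An edge receives the colour missing from its ends. The triangles can be coloured black and white so that neighbours differ. The red edges form a connected plane bipartite graph $G$ on $E\cup V$, with one face for each red vertex, and every connected plane bipartite graph with an edge arises in this way. Euler's formula gives $n=|R|+|E|+|V|-2$.

A \emph{matching} is a set of edges containing exactly one side of each triangle, that is, a perfect matching of the dual cubic graph. Place a vertex of $\cT$ at infinity. Given matchings $\mu$ and $\mu'$, direct the dual edges of $\mu\setminus\mu'$ from white to black and those of $\mu'\setminus\mu$ from black to white. They form disjoint directed cycles. Let $\omega(\mu,\mu')$ be the number of anticlockwise cycles minus the number of clockwise ones.

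\begin{dfn}
For integers $a,b,c\ge0$ with sum $N$, let
\[W(a,b,c)=\sum q^{\sum_{i<j}\omega(\mu_i,\mu_j)},\]
summed over the sequences $(\mu_1,\dots,\mu_N)$ of matchings that use each red edge $a$ times, each emerald edge $b$ times and each violet edge $c$ times. Put
\[Z(a,b,c)=\frac{W(a,b,c)}{\qb{N}{a,b,c}\qb{b+c}{b}^{|R|-1}\qb{a+c}{a}^{|E|-1}\qb{a+b}{a}^{|V|-1}}.\]
\end{dfn}

Make the dual graph into a web $\Gamma$ as follows. Direct the emerald and violet edges from white to black, with labels $b$ and $c$, and the red edges from black to white, with label $b+c$. Robert \cite{Robert} proved that sums of the above form compute the evaluations of \cite{MOY}. In our case his theorem says that $W(a,b,c)$ is the value of $\Gamma$ for $U_q(\mathfrak{gl}_N)$.

In particular the choice of the point at infinity does not matter. Neither do the orientation of the sphere and the naming of black and white, because reversing a sequence negates its exponent. Hence \emph{permuting the colours of $\cT$ permutes the arguments of $Z$}.

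\subsection{Relation to the Tutte polynomial}

We state the main theorem for one of the six hypergraphs of $\cT$. By the symmetry just noted, it applies to all of them.

\begin{thm}\label{thm:main}
Let $M$ be the polymatroid on $E$ of the red graph $G$. There is a unique $Z_E\in\mathbb Q(q,\alpha,\gamma)$ such that
\[Z(a,1,c)=Z_E(q,q^{-a},q^{-c})\]
whenever $a+c$ is sufficiently large. It has no pole along $q=0$, and
\[Z_E(0,\alpha,\gamma)=\frac{Q'_M(x,y)}{(x+y-1)^{|E|-1}},\qquad\text{where }x=\frac1{1-\gamma^2},\quad y=\frac1{1-\alpha^2}.\]
\end{thm}

To prepare for the proof, set $b=1$. Around an emerald vertex $e$, the web $\Gamma$ is a directed cycle of length $2k_e$, labelled alternately $c$ and $c+1$, with $2k_e$ legs labelled $1$. Call this piece $H_{k_e}$, and put $h_k=H_k/\qb{a+c}{a}$. By the digon relation $h_1$ is a single arc. The pieces are joined by disjoint strands. Denoting by $\langle f_e:e\in E\rangle$ the value obtained by inserting $f_e$ at each $e$, we have
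\begin{equation}\label{eq:Zh}
Z(a,1,c)=\frac{\langle h_{k_e}:e\in E\rangle}{[N]\,[c+1]^{|R|-1}\,[a+1]^{|V|-1}}.
\end{equation}
The regions outside the pieces are discs, one for each red or violet vertex. We shade the violet ones, and name black and white so that these lie to the left of the strands. The sides of $H_k$ labelled $c+1$ then face shaded regions.

\begin{ex}
Let $\cT$ be the octahedron. Then $M$ is the uniform matroid $U_{1,2}$ and $Q'_M=x+y$. The element $h_2$ is a combination of the two crossingless diagrams, with coefficients $[a]/[a+c]$ and $[c]/[a+c]$, and \eqref{eq:Zh} gives
\[Z(a,1,c)=\frac{[a][a+1]+[c][c+1]}{[a+1][c+1][a+c]}.\]
For $a=c=q=1$ this says $W=24$, the number of edge $3$-colourings of the cube. At $q=0$, with $\alpha$ and $\gamma$ fixed, it becomes
\[\frac{2-\alpha^2-\gamma^2}{1-\alpha^2\gamma^2}=\frac{x+y}{x+y-1}.\]
\end{ex}

For $k\ge3$, crossingless diagrams no longer span $\cS_k$. The next section supplies the diagrams that replace them.

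\section{Triple diagrams}\label{sec:triple}

Take three diameters of a disc, oriented so that their ends are alternately incoming and outgoing. Ordering them by height gives a tangle $T$, a \emph{triple crossing}. For each strand $i$, let $\sigma_i=\pm1$ be the sign with which the other two cross, and let $J_i$ be the crossingless tangle made of the diameter $i$ and one arc on each side of it. Define
\begin{equation}\label{eq:X}
X=\sum_{i=1}^3q^{1-\sigma_i}J_i-qT.
\end{equation}
Exchanging two strands adjacent in height changes just one sign $\sigma_i$. If it changes from $+1$ to $-1$, then $T$ decreases by $zJ_i$ and $q^{-\sigma_i}$ decreases by $z$. So $X$ does not depend on the heights. It is therefore preserved by all six rotations, with the orientations reversed where necessary.

A \emph{triple diagram} \cite{Thurston} is a system of oriented curves in a disc or sphere whose only singularities are transverse triple points. Its regions are required to have a shading in which every edge has a shaded region on its left and an unshaded one on its right. We regard it as an element of the skein by placing $X$ at each triple point.

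\begin{dfn}\label{dfn:kappa}
Let $D$ be a triple diagram in the sphere. Give each shaded region a complex variable. At each triple point impose one equation
\[\lambda_1p_1+\lambda_2p_2+\lambda_3p_3=0\]
on the variables of its three shaded corners, with coefficients that sum to zero and are otherwise generic. Let $d$ be the dimension of the solution space, $m$ the number of equations, and $\chi$ the sum of the Euler characteristics of the shaded regions. Put
\[\kappa(D)=2d-\chi+m.\]
\end{dfn}

When there are no triple points, $\kappa(D)$ is the number of loops. The main result of this section extends the usual rule for evaluating loops.

\begin{thm}\label{thm:rank}
For every triple diagram $D$ in the sphere, $\langle D\rangle\in\cO$ and
\[\langle D\rangle\equiv\delta^{\kappa(D)}\pmod{q\cO}.\]
\end{thm}

Let $X_i$ denote $X$ attached along legs $i$, $i+1$, $i+2$. Let $T_i$ be the triple crossing on those legs in which the two outer strands cross positively and the odd-numbered strands lie above the even-numbered ones. Reading off the signs in \eqref{eq:X} gives
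\begin{equation}\label{eq:Xi}
X_i=\begin{cases}
1-qT_i+\cu i\ca{i+1}+q^2\,\cu{i+1}\ca i&\text{for $i$ odd,}\\
1-qT_i+\cu{i+1}\ca i+q^2\,\cu i\ca{i+1}&\text{for $i$ even.}
\end{cases}
\end{equation}
Thurston's \emph{$2\leftrightarrow2$ move} exchanges the diagrams $X_1X_2$ and $X_2X_1$. Each consists of two triple points bounding a digon, and they differ by a quarter turn.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We compare the behaviour of the two sides under local moves.

\begin{claim}\label{cl:skein}
We have $\ca1X_1=(1+q^2)\ca1+q[N-1]\ca2$, and the same holds with $\ca1$ and $\ca2$ exchanged. Moreover $X_1X_2-X_2X_1$ is a $q\cO$-linear combination of diagrams with at most one triple point.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:skein}]
In $\ca1T_1$ the top strand can be pulled clear, leaving a positive curl. Hence $\ca1T_1=v^{-1}\ca2$. The first formula follows from \eqref{eq:Xi} and the identity $[N]-qv^{-1}=q[N-1]$. By the symmetry of $X$, the corresponding formula holds for a cap on any two adjacent legs of a triple point.

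For the last assertion we compute modulo combinations of the stated kind. By \eqref{eq:Xi},
\[1-qT_1\equiv X_1-\cu1\ca2,\qquad 1-qT_2\equiv X_2-\cu3\ca2.\]
By the cap formula, applying $\ca2$ to either right side gives $0$. Therefore
\begin{align*}
(1-qT_1)(1-qT_2)&\equiv X_1X_2-X_1\cu3\ca2,\\
(1-qT_2)(1-qT_1)&\equiv X_2X_1-X_2\cu1\ca2.
\end{align*}
The left sides agree, since $T_1$ braids the upper strands and $T_2$ the lower ones. Also $X_1\cu3=X_2\cu1$, as each is one triple point with two legs down and four up. Subtracting proves the claim.
\end{proof}

\begin{claim}\label{cl:kappa}
Deleting a loop that bounds an empty disc lowers $\kappa$ by one. Replacing $\ca1X_1$ by $\ca1$, or $\ca2X_1$ by $\ca2$, preserves $\kappa$. So does the $2\leftrightarrow2$ move.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:kappa}]
Deleting a shaded disc lowers both $d$ and $\chi$ by one. Deleting an unshaded disc raises $\chi$ by one and fixes $d$.

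The second operation removes a monogon and a triple point. If the monogon is shaded, its variable occurs in just one equation, and both disappear. Then $d$ is fixed while $\chi$ and $m$ drop by one. If it is unshaded, two shaded corners of the triple point lie in one region, so the equation says that this region and the region at the third corner have equal variables. The operation deletes the equation and joins these regions by a band. Again $d$ is fixed while $\chi$ and $m$ drop by one.

A $2\leftrightarrow2$ move fixes $\chi$ and $m$. Let $p_1,\dots,p_4$ be the variables of the four shaded corners around the site of the move. Suppose the digon is shaded. Eliminating its variable leaves one equation of the form
\[\lambda p_1+(1-\lambda)p_2=\lambda'p_3+(1-\lambda')p_4,\]
which is, up to scale, a generic equation with coefficient sum zero. Suppose instead that the digon is unshaded. Then there is one equation on $p_1,p_2,p_3$ and one on $p_1,p_3,p_4$. They span a generic plane of equations with coefficient sum zero, because a generic such plane has a basis of this shape. Both descriptions are invariant under a quarter turn, so $d$ is fixed.
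\end{proof}

Thurston proved that every triple diagram in a disc can be reduced to a minimal one by $2\leftrightarrow2$ moves, removals of empty monogons and deletions of empty loops \cite[Theorem 6]{Thurston}. In particular, $2\leftrightarrow2$ moves bring any nonempty closed diagram to one with an empty monogon or an empty loop. (His way of removing a monogon differs from ours, but we need only that one appears.)

Now induct on the number of triple points, and then on the number of connected components. The empty diagram has value $1$, and $\kappa=0$ for either shading. By the two claims and the inductive hypothesis, a $2\leftrightarrow2$ move changes $\langle D\rangle$ by an element of $q\cO$ and fixes $\kappa(D)$. We may thus assume that $D$ has an empty monogon or loop. The claims and $[N]\equiv\delta$ reduce the theorem to smaller diagrams.
\end{proof}

Let $\cL_k\subset\cS_k$ be the $\cO$-span of the triple diagrams. Let $\cR_k\subseteq\cL_k$ consist of the elements which take a value in $q\cO$ whenever they are closed up by a triple diagram. Both families are stable under attaching caps, cups and triple points. Theorem~\ref{thm:rank} gives $\cL_0=\cO$, $\cR_0=q\cO$ and $q\cL_k\subseteq\cR_k$. From now on, $\equiv$ between elements of $\cL_k$ means congruence modulo $\cR_k$. We write $\ca\sh$ and $\ca\un$ for any cap enclosing a shaded or an unshaded corner respectively, and likewise $\cu\sh$ and $\cu\un$.

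For $0\le j\le k-1$, a \emph{box of rank $j$} is a $2k$-valent vertex which imposes $j$ generic equations, with coefficient sum zero, on its $k$ shaded corners. Definition~\ref{dfn:kappa} applies to diagrams containing boxes. The next lemma builds boxes from triple points, much as Grassmannians are parametrised by plane networks in \cite{Postnikov}.

\begin{lemma}\label{lem:box}
For $0\le j\le k-1$ there is a triple diagram $B_{j,k}\in\cL_k$ whose substitution for a box of rank $j$ never changes $\kappa$. Extend the notation by
\[B_{j,k}=\delta^{-j}B_{0,k}\quad(j<0),\qquad B_{j,k}=\delta^{j-k+1}B_{k-1,k}\quad(j\ge k).\]
Then for $k\ge2$ and all $j\in\mathbb Z$,
\[\ca\sh B_{j,k}\equiv B_{j-1,k-1},\qquad \ca\un B_{j,k}\equiv B_{j,k-1},\qquad X_iB_{j,k}\equiv B_{j,k}.\]
\end{lemma}

\begin{proof}
Begin with a crossingless diagram joining $j+1$ of the shaded corners by a disc. It lowers $\chi$ by $j$, and confines the corner variables $(p_1,\dots,p_k)$ to a subspace of codimension $j$ containing $\mathbf 1=(1,\dots,1)$. For $k=1$ this arc is $B_{0,1}$.

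Attaching a triple point along three consecutive legs adds one shaded disc and one equation, so it fixes $m-\chi$. It transforms the subspace by a map
\[p_i\mapsto(1-\lambda)p_i+\lambda p_{i\pm1},\qquad\lambda\ne1,\]
which fixes the other coordinates. These maps form one-parameter groups with tangent vectors $L_{i,i\pm1}$, where $L_{il}=E_{il}-E_{ii}$ in terms of matrix units. For distinct indices $[L_{ih},L_{hl}]=L_{il}-L_{ih}$. Hence the groups generate the stabiliser of $\mathbf 1$ in $GL_k(\mathbb C)$, which is therefore the product of a finite sequence of them \cite[\S7.5]{Humphreys}. Attach triple points according to such a sequence, and call the result $B_{j,k}$. As the coefficients vary, the subspace ranges over all subspaces of codimension $j$ containing $\mathbf 1$. Generic coefficients thus give a generic subspace, as required.

By Theorem~\ref{thm:rank}, the congruences can be checked by computing $\kappa$ with boxes. A shaded cap creates a shaded disc whose variable occurs only in the box. If $j\ge1$, eliminating it leaves $j-1$ generic equations. If $j=0$, the variable is free and raises $\kappa$ by one. An unshaded cap identifies two corner variables, leaving $j$ generic equations on $k-1$ variables. If $j=k-1$, one of these is redundant and raises $\kappa$ by one. Finally, $X_i$ applies an invertible map fixing $\mathbf 1$ to a generic subspace, which remains generic. The cases $j<0$ and $j\ge k$ follow by scaling.
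\end{proof}

\section{Hyperedges}\label{sec:hyper}

We now express the piece $h_k$ belonging to a hyperedge in terms of boxes. Put
\[\theta=\frac{(1-\alpha^2)(1-\gamma^2)}{1-\alpha^2\gamma^2}=\frac1{x+y-1}.\]

\begin{prop}\label{prop:h}
There is an element $h_k\in\cL_k$ which specialises to $H_k/\qb{a+c}a$ for all integers $a,c\ge0$ with $N\ge\max(k,3)$. It satisfies
\begin{equation}\label{eq:h}
h_k\equiv\theta\sum_{j\in\mathbb Z}\alpha^j\gamma^{k-1-j}B_{j,k}.
\end{equation}
\end{prop}

The two tails of this sum are geometric series with ratios $\gamma^2$ and $\alpha^2$, which we sum as rational functions. We shall show that both sides satisfy the same local relations, and that these relations determine an element without introducing a pole at $q=0$.

\begin{lemma}\label{lem:rel}
Let $k\ge2$, and let $a,c\ge0$ be integers with $N\ge3$. Then
\begin{gather}
\ca\sh h_k=[a+1]h_{k-1},\qquad \ca\un h_k=[c+1]h_{k-1},\label{eq:caps}\\
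(X_i-1-q^2)h_k=q\bigl([c]\cu\sh+[a]\cu\un\bigr)h_{k-1}\qquad(i\text{ odd}),\label{eq:absorb}
\end{gather}
where the two cups are $\cu i$ and $\cu{i+1}$, named by their shading.
\end{lemma}

\begin{proof}
The equations \eqref{eq:caps} are digon relations. For \eqref{eq:absorb}, the part of the cycle carrying the three legs is a map
\[\psi:\Lambda^{c+1}\to\Lambda^c\otimes U\otimes U^*\otimes U.\]
We have $U\otimes U^*\otimes U\cong U^{\oplus2}\oplus U'\oplus U''$, where $U'\subset\Lambda^2\otimes U^*$ and $U''\subset S^2U\otimes U^*$ are simple. The highest weight $(2,0,\dots,0,-1)$ of $U''$ is not a weight of $(\Lambda^c)^*\otimes\Lambda^{c+1}$, so $\psi$ has no component in $\Lambda^c\otimes U''$. On $U'$ both caps vanish and $T_i=-q$, so $X_i=1+q^2$ there by \eqref{eq:Xi}.

Thus $(X_i-1-q^2)\psi$ has image in $\Lambda^c\otimes U^{\oplus2}$. It is consequently a combination of the two cups, each composed with the splitting map $\Lambda^{c+1}\to\Lambda^c\otimes U$. Let the coefficients be $q\lambda_\sh$ and $q\lambda_\un$. Applying each of the two caps and using Claim~\ref{cl:skein} gives
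\[[N]\lambda_\sh+\lambda_\un=[N-1][c+1],\qquad \lambda_\sh+[N]\lambda_\un=[N-1][a+1].\]
The unique solution is $\lambda_\sh=[c]$, $\lambda_\un=[a]$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\cJ$ be either $\cL$ or $\cR$, and let $f\in\cS_k$ with $k\ge2$. Suppose that $\ca if\in\cJ_{k-1}$ for all $i$, and that $(X_i-1-q^2)f\in\cJ_k$ for all odd $i$. Then $f\in\cJ_k$.
\end{lemma}

\begin{proof}
Let $\pi$ be the diagram joining legs $1$ to $2$, $3$ to $4$, and so on, and let $\phi$ be the functional that caps off the same pairs. Lift the odd legs above the even ones. This shows that $T_1,T_3,\dots,T_{2k-3}$ generate an action of the Hecke algebra of the symmetric group on $k$ letters, that $\cS_k$ is free of rank one on $\pi$ \cite{MT}, and that $\phi(h\pi)$ is the closure of the Hecke algebra element $h$. Consider the antisymmetriser
\[\varepsilon=\frac{\sum_w(-q)^{\ell(w)}T_w}{\sum_wq^{2\ell(w)}},\]
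where $w$ runs over permutations and $T_w$ is the product along a reduced word. It satisfies $\varepsilon T_i=-q\varepsilon$ for odd $i$, so its image in $\cS_k$ is a line. Its closure is the quantum dimension of $\Lambda^k$, that is, $\phi(\varepsilon\pi)=\qb Nk$.

Let $\pi'$ join legs $2$ to $3$, $4$ to $5$, and so on, and $1$ to $2k$. Removing $k-1$ positive curls gives $T_{2k-3}\cdots T_3T_1\pi'=v^{1-k}\pi$. Hence
\begin{equation}\label{eq:unit}
\phi(\varepsilon\pi')=(-qv)^{1-k}\qb Nk=[N]\prod_{i=1}^{k-1}\frac{1-q^{2i-2}\delta^2}{1-q^{2i+2}},
\end{equation}
which is a unit of $\cO$. Writing $f'=(1-\varepsilon)f$, we obtain
\begin{equation}\label{eq:rebuild}
f=f'+\frac{\phi(f)-\phi(f')}{\phi(\varepsilon\pi')}\,\varepsilon\pi'.
\end{equation}

Now $\varepsilon$ is a noncommutative polynomial in the $qT_i$, with coefficients in $\mathbb Q(q)\cap\cO$, and it takes the value $1$ when each $qT_i$ is replaced by $-q^2$. So
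\[1-\varepsilon=\sum_{i\text{ odd}}C_i\,(qT_i+q^2)\]
for some polynomials $C_i$ of the same kind. By \eqref{eq:Xi}, each $qT_i$ preserves $\cL_k$ and $\cR_k$, and
\begin{equation}\label{eq:Tplus}
qT_i+q^2=\cu i\ca{i+1}+q^2\,\cu{i+1}\ca i-(X_i-1-q^2).
\end{equation}
The hypotheses therefore give $f'\in\cJ_k$. They also give $\phi(f)\in\cJ_0$, since $\phi$ begins with a cap. As $\varepsilon\pi'\in\cL_k$, equation \eqref{eq:rebuild} shows that $f\in\cJ_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
For $k=1$ both sides of \eqref{eq:h} are the arc, because
\[\sum_{j\in\mathbb Z}\alpha^j\gamma^{-j}\delta^{|j|}=\frac1{1-\alpha^2}+\frac{\gamma^2}{1-\gamma^2}=\theta^{-1}.\]
Let $k\ge2$. For integers $N\ge\max(k,3)$ the quantity \eqref{eq:unit} is nonzero, so \eqref{eq:rebuild} holds after specialisation. Together with \eqref{eq:Tplus} and Lemma~\ref{lem:rel}, it expresses $h_k$ in terms of $h_{k-1}$ by one formula whose coefficients are rational in $q$, $q^{-a}$ and $q^{-c}$. Use this formula to define $h_k\in\cS_k$. The points $(q^{-a},q^{-c})$ in question are Zariski dense over $\mathbb Q(q)$, so \eqref{eq:caps} and \eqref{eq:absorb} hold over $\mathbb K$. Lemma~\ref{lem:criterion} with $\cJ=\cL$ now gives $h_k\in\cL_k$ by induction.

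Let $\bar h_k$ be the right side of \eqref{eq:h}. Lemma~\ref{lem:box} gives
\[\ca\sh\bar h_k\equiv\alpha\bar h_{k-1},\qquad \ca\un\bar h_k\equiv\gamma\bar h_{k-1},\qquad (X_i-1-q^2)\bar h_k\equiv0.\]
By \eqref{eq:limits}, \eqref{eq:caps} and \eqref{eq:absorb}, the elements $h_k$ satisfy the same congruences for odd $i$. By induction, Lemma~\ref{lem:criterion} applies to $h_k-\bar h_k$ with $\cJ=\cR$.
\end{proof}

The main theorem follows by inserting \eqref{eq:h} at every hyperedge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the elements $h_k$ of Proposition~\ref{prop:h}, the right side of \eqref{eq:Zh} defines $Z_E\in\mathbb K$. It is unique by Zariski density, and it lies in $\cO$ by Theorem~\ref{thm:rank} and \eqref{eq:limits}.

Suppose that $0\le j_e\le k_e-1$ for all $e$, and place a box of rank $j_e$ at each $e$. The shaded regions are $|V|$ discs, and the equations at $e$ are $j_e$ generic vectors of $A_e$. So $d=|V|-\rho(\bj)$, and Theorem~\ref{thm:rank} gives
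\begin{equation}\label{eq:boxes}
\langle B_{j_e,k_e}:e\in E\rangle\equiv\delta^{|V|+|\bj|-2\rho(\bj)}=\delta^{1+\cork(\bj)+\nul(\bj)}.
\end{equation}
Every base satisfies $0\le b_e\le k_e-1$, so each step of $j_e$ away from this interval multiplies both sides by $\delta$. Thus \eqref{eq:boxes} holds for all $\bj\in\mathbb Z^E$.

Replacing the $h_{k_e}$ one at a time by the right side of \eqref{eq:h} does not change \eqref{eq:Zh} modulo $q\cO$. We have $\sum_e(k_e-1)=|R|+|V|-2$ and $|\bj|-|V|+1=\nul(\bj)-\cork(\bj)$. Hence
\[Z_E\equiv\theta^{|E|}\sum_{\bj}\frac{\alpha^{|\bj|}\gamma^{|R|+|V|-2-|\bj|}\,\delta^{1+\cork(\bj)+\nul(\bj)}}{\delta\,\gamma^{|R|-1}\alpha^{|V|-1}}
=\theta^{|E|}\sum_{\bj}\alpha^{2\nul(\bj)}\gamma^{2\cork(\bj)}.\]
By Lemma~\ref{lem:sum}, this is $\theta^{|E|-1}Q'_M(x,y)$.
\end{proof}

\section{Links}\label{sec:links}

The Seifert graph $G$ of an oriented link diagram has a vertex for each Seifert circle and an edge for each crossing, and it is bipartite. The diagram is \emph{homogeneous} if the crossings in each block of $G$ have a common sign. Alternating diagrams and positive diagrams are homogeneous, and a homogeneous diagram of a knot $K$ has $\beta=2g(K)$ \cite{Cromwell}.

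\begin{thm}\label{thm:c3}
Let $K$ be a knot with a homogeneous diagram whose Seifert graph is $G$. Then
\[c_3(K)=2g(K)+\deg I_G.\]
For a link with a connected alternating diagram, $c_3$ is the minimum of $\beta+\deg I_G$ over the orientations of that diagram.
\end{thm}

The lower bound comes from an inequality valid for all links. The regions of a triple-crossing diagram can be shaded like a chessboard, and keeping the shaded regions on the left orients the link. This is the \emph{natural orientation} of \cite{AHP}. The three signs at a triple crossing then sum to $+1$ or $-1$, and we call it positive or negative accordingly.

\begin{prop}\label{prop:bound}
Suppose that $L$ has a naturally oriented diagram with $m_+$ positive and $m_-$ negative triple crossings. Then every monomial $v^iz^j$ of $P_L$ satisfies
\[j+i\le2m_+\qquad\text{and}\qquad j-i\le2m_-.\]
\end{prop}

\begin{proof}
Call the diagram $D$. By \eqref{eq:X}, $q$ times a triple crossing lies in $\cL_3$. So $q^{m_++m_-}\langle D\rangle\in\cO$ by Theorem~\ref{thm:rank}. The writhe is $m_+-m_-$, and \eqref{eq:homfly} gives
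\[q^{2m_-}P_L(q/\delta,\,q^{-1}-q)\in\cO.\]
The monomial $v^iz^j$ has leading term $\delta^{-i}q^{i-j}$. The monomials minimising $i-j$ have distinct values of $i$, so their leading terms cannot cancel. Hence $j-i\le2m_-$. The mirror image gives the other inequality.
\end{proof}

For the upper bound we use Adams' \emph{folding} \cite[\S2]{Adams}. Suppose that a simple closed curve meets an ordinary diagram only in $l\ge1$ crossings, leaving two of the four ends of each on either side. Reroute the overpass of one of these crossings the long way round the curve. That crossing disappears, and the other $l-1$ become triple crossings.

\begin{lemma}\label{lem:curves}
Let $G$ be a connected plane bipartite graph with $s$ vertices. There is a family of at least $s-1-\deg I_G$ disjoint simple closed curves which avoid the vertices, each meet $G$, and together cross each edge exactly once.
\end{lemma}

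\begin{proof}
Direct the edges from $E$ to $V$. A \emph{directed cut} is the set of edges entering a nonempty proper vertex set which no edge leaves. K\'alm\'an and T\'othm\'er\'esz \cite{KT} proved that $\nu=s-1-\deg I_G$ is the least size of a set of edges meeting every directed cut. By the Lucchesi--Younger theorem \cite{LY}, there are $\nu$ disjoint directed cuts and no more. Let them enter the sets $Y_1,\dots,Y_\nu$.

The function $\mathbf 1_V-\sum_i\mathbf 1_{Y_i}$ is constant along the edges of these cuts and increases by one along every other edge. If there were another edge, a superlevel set of this function would give a further disjoint directed cut. So the cuts partition the edges.

Suppose two of the sets meet, are incomparable, and do not together contain all vertices. Replace them by their union and intersection. This preserves $\sum_i\mathbf 1_{Y_i}$, so we again have a partition into $\nu$ directed cuts, and it increases $\sum_i|Y_i|^2$. Repeat until no such pair remains. Then replace each set containing a fixed vertex by its complement. Any two of the sets are now nested or disjoint.

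Choose regular neighbourhoods of the induced subgraphs $G[Y_i]$, thin enough that disjoint sets have disjoint neighbourhoods, and thicker for larger sets. Their boundaries are disjoint, and the $i$th boundary crosses exactly the edges of the $i$th cut, once each. The boundary components that meet $G$ are the required curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c3}]
Let $D$ be a connected homogeneous diagram of an oriented link $L$, with Seifert graph $G$, and let $d=\deg I_G$.

Murasugi and Przytycki \cite{MP} proved that the coefficient of $z^\beta$ in $P_L$ is the product of the corresponding coefficients for the blocks of $G$. Each block gives a special alternating link, which is either positive or the mirror image of a positive one. By \eqref{eq:top}, $P_L$ therefore contains monomials $v^iz^\beta$ and $v^{i+2d}z^\beta$ for some $i$. For any naturally oriented triple-crossing diagram of $L$, Proposition~\ref{prop:bound} gives $\beta-i\le2m_-$ and $\beta+i+2d\le2m_+$. So that diagram has at least $\beta+d$ crossings.

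For the converse, consider a region $\Omega$ of the complement of the Seifert circles of $D$ which contains crossings. Collapsing each complementary disc of $\Omega$ to a point gives a connected plane bipartite graph $G_\Omega$, whose edges are the crossings in $\Omega$. Every block of $G$ lies in one $G_\Omega$, and $s-1-\deg I_G$ is additive over blocks. Applying Lemma~\ref{lem:curves} in each $\Omega$ gives at least $s-1-d$ disjoint curves which together pass once through every crossing. Folding along all of them produces a triple-crossing diagram of the unoriented link with at most $n-(s-1-d)=\beta+d$ crossings.

The two orientations of a knot have the same HOMFLY polynomial, so for knots the two bounds apply to the same quantity. For an alternating link, the upper bound holds for every orientation, and the lower bound holds for the natural orientation of a minimal triple-crossing diagram.
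\end{proof}

It follows, for instance, that $c_3$ is additive under connected sums of homogeneous knots.

\begin{ex}
The Seifert graph of the knot $5_2$ is a four-cycle with one edge doubled. Here $g=1$ and $I_G=1+\xi$, so $c_3=3$, as found in \cite{Adams}. The Seifert graph of a positive braid is a path with multiple edges, so $I_G=1$ and $c_3=2g$. For torus knots this is the formula of \cite{Jab}.
\end{ex}

The degeneration determines coefficients as well as degrees. Let $G$ be a connected plane bipartite graph. Choosing one generic vector in each $A_e$ gives the hypergraphic matroid of Lorea \cite{Lorea}, whose flow polynomial is
\[F_G(\lambda)=\sum_{S\subseteq E}(-1)^{|E\setminus S|}\lambda^{\nul(\mathbf 1_S)}.\]

\begin{thm}\label{thm:flow}
Suppose that $k_e\ge2$ for all $e\in E$. Then $P_{L_G}(v,z)$ has total degree at most $2(n-|E|)$, and its homogeneous part of that degree is
\[(-1)^{s-1}(vz)^\beta\,v^{2|V|-2}\,F_G(v^2/z^2).\]
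\end{thm}

\begin{proof}
When $c=1$, the web $H_k$ is a circle carrying $k$ thick edges. It thus defines an element $H'_k\in\cS_k$ involving only $q$ and $v$. These elements satisfy \eqref{eq:caps} and \eqref{eq:absorb} with $c$ and $a$ replaced by $1$ and $N-2$, since they do so for all large integers $N$. Put $\eta_k=q^{k-2}H'_k$. Then $\eta_1$ is $q^{-1}[N-1]\equiv\delta-\delta^{-1}$ times the arc, and for odd $i$
\begin{gather*}
\ca\sh\eta_k=q[N-1]\eta_{k-1},\qquad \ca\un\eta_k=(1+q^2)\eta_{k-1},\\
(X_i-1-q^2)\eta_k=q^2\bigl(\cu\sh+[N-2]\cu\un\bigr)\eta_{k-1}.
\end{gather*}
Here $[N-2]\in\cO$. As in the proof of Proposition~\ref{prop:h}, Lemmas~\ref{lem:box} and~\ref{lem:criterion} give $\eta_k\in\cL_k$ and
\[\eta_k\equiv B_{1,k}-\delta^{-1}B_{0,k}.\]

Let $D$ be the mirror image of the special diagram of $L_G$. The Seifert circle of $e\in E$, with its $k=k_e$ negative crossings, forms a tangle $C\in\cS_k$. Expand each crossing as $qD_0$ minus a thick edge. In $q^{k-2}C$, a term with $l\ge1$ thick edges is $(-1)^lq^{2(k-l)}\eta_l$ with arcs added, and the term with none has coefficient $q^{2k-2}[N]$. Hence $q^{k-2}C\equiv(-1)^k\eta_k$. By \eqref{eq:boxes},
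\[q^{n-2|E|}\langle D\rangle\equiv(-1)^n\delta^{|V|-|E|}F_G(\delta^2).\]
Since $D$ has writhe $-n$, equation \eqref{eq:homfly} turns this into
\[q^{2(n-|E|)}P_{L_G}(-\delta/q,\,q^{-1}-q)\equiv(-1)^n\delta^{\beta+2|V|-2}F_G(\delta^2).\]
Comparing leading terms, as in Proposition~\ref{prop:bound}, gives the statement.
\end{proof}

\section{K\'alm\'an's polynomials}\label{sec:kalman}

Return to a trinity $\cT$ with red graph $G$. Its three univariate invariants are the interior polynomials of the red, emerald and violet graphs. They appear where two arguments of $Z$ equal $1$, as a direct consequence of \eqref{eq:top}.

\begin{prop}\label{prop:interior}
$Z(a,1,1)$ is a rational function of $q$ and $v=q^{a+2}$. Its value at $q=0$, with $v$ fixed, is $I_G(v^{-2})$.
\end{prop}

\begin{proof}
For $b=c=1$, the web $\Gamma$ is the diagram of $L_G$ with a thick edge in place of each crossing. Therefore
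\[W(a,1,1)=\sum_S(-1)^{|S|}q^{n-|S|}\langle D_S\rangle,\]
where $S$ runs over sets of edges of $G$, and $D_S$ has negative crossings on $S$ and is smoothed elsewhere. By Morton's inequality \cite{Morton}, $\langle D_S\rangle$ has $z$-degree at most $|S|-s$. So only the full edge set contributes at the lowest possible order $q^{s-n}$, and by \eqref{eq:top} its contribution is
\[q^{s-n}(v^{-1}-v)(-v)^{s-1}I_G(v^{-2}).\]
The denominator of $Z(a,1,1)$ is $[N][N-1]^{s-1}[2]^\beta$, whose leading term is $q^{s-n}(v^{-1}-v)(-v)^{s-1}$.
\end{proof}

If only the univariate evaluations are wanted, the matchings also yield a true trivariate polynomial. A weighting $w$ of the edges of $\cT$ by nonnegative integers defines a function $\mu\mapsto\sum_{\epsilon\in\mu}w_\epsilon$ on matchings. Let $\Sigma$ be the semigroup of these functions. The red, emerald and violet edges are themselves matchings $\mu_R$, $\mu_E$ and $\mu_V$. Put
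\begin{multline*}
\Phi(\xi,\eta,\zeta)=(1-\xi)^{|E|+|V|-1}(1-\eta)^{|R|+|V|-1}(1-\zeta)^{|R|+|E|-1}\\
\times\sum_{f\in\Sigma}\xi^{f(\mu_R)}\eta^{f(\mu_E)}\zeta^{f(\mu_V)}.
\end{multline*}

\begin{prop}\label{prop:poly}
$\Phi$ is a polynomial, permuting the colours permutes its variables, and $\Phi(\xi,0,0)=I_G(\xi)$.
\end{prop}

\begin{proof}
The symmetry is clear. The terms surviving at $\eta=\zeta=0$ come from weightings supported on red edges. We claim that two of these give the same function exactly when they have the same weighted degrees in $G$.

Replacing the violet edges at $e\in E$ by the red edges at $e$ turns $\mu_V$ into a matching whose weight is the degree of $e$. Violet vertices are treated in the same way using $\mu_E$. Conversely, the difference of two matchings is a cycle of the dual graph, and so is a linear combination of the alternating sums of edges around vertices of $\cT$. On such a sum, a red weighting takes the value zero or a weighted degree, up to sign. This proves the claim.

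The red weightings therefore generate the edge ring of $G$, which is the Ehrhart ring of its root polytope. It has dimension $|E|+|V|-1$ and Hilbert series $I_G(\xi)/(1-\xi)^{|E|+|V|-1}$ by \cite{KP}. This gives the evaluation. By Noether normalisation, this ring is finite over a polynomial ring in $|E|+|V|-1$ elements of degree one. The same applies to the other two colours. As $\mathbb C[\Sigma]$ is a graded quotient of the tensor product of the three edge rings, it is finite over the tensor product of the three polynomial rings. So the prefactor clears the denominator of its Hilbert series.
\end{proof}

\begin{question}
Theorem~\ref{thm:main} uses $Z$ only where one argument is $1$. For fixed $b\ge2$, does the same statement hold for $Z(a,b,c)$, with $P(M)$ replaced by its dilate $bP(M)$? The three arguments of $Z$ would then correspond to the three summands of $u\Delta+bP(M)+t\nabla$, and webs would compute the Ehrhart polynomial of the base polytope of every planar graph. Our proof does not extend as it stands, because we know no substitute for Thurston's theorem for strands labelled $b$.
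\end{question}

\end{document}
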